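\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}

\title[A circulant plus a diagonal matrix]{Sharp bounds on the extreme eigenvalues of a circulant plus a diagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an $n\times n$ Hermitian circulant and $D$ a real diagonal matrix. Bump, Diaconis, Hicks, Miclo and Widom improved Weyl's bound for $\lambda_1(C+D)$ using the gaps below the top $k$ eigenvalues of $D$ and the top $k'$ eigenvalues of $C$, provided $kk'<n$. We extend this to $kk'\le Kn$ for every $K$, as long as $n$ has no divisor between $n/2k'$ and $2k$. The factor $2$ is optimal, and for large primes we find the correct exponential dependence on $K$. A second bound improves the Golden--Thompson estimate by the sharp constant $\log(e/2)$. It shows that, for almost all $n$, Harper's matrix has asymptotically the largest top eigenvalue among all $C+D$ whose summands have the same spectra as its own. This fails when $n=2m^2$. The proofs use additive combinatorics to locate the part of the Fourier matrix that carries the norm.
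\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Harper's matrix acts on functions on $\Z_n=\Z/n\Z$ by
\begin{equation}\label{harper}
(M_nf)(x)=\tfrac14\big(f(x-1)+f(x+1)\big)+\tfrac12\cos(2\pi x/n)f(x).
\end{equation}
It is the basic example of a sum $C+D$ of a Hermitian circulant $C$ and a real diagonal matrix $D$. List eigenvalues in decreasing order. Weyl's inequality $\lambda_1(C+D)\le\lambda_1(C)+\lambda_1(D)$ ignores the relative position of the two eigenbases. To measure what it loses, for $1\le k,k'<n$ let $\gamma(n,k,k')$ be the largest $\gamma$ such that, for all $C$ and $D$,
\begin{equation}\label{gap}
\lambda_1(C+D)\le\lambda_1(C)+\lambda_1(D)-\gamma\min\{\lambda_1(D)-\lambda_{k+1}(D),\ \lambda_1(C)-\lambda_{k'+1}(C)\}.
\end{equation}
Theorem 1 of Bump, Diaconis, Hicks, Miclo and Widom \cite{BDHMW}, in the form proved there, says that
\begin{equation}\label{old}
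\gamma(n,k,k')\ge\tfrac12\big(1-\sqrt{kk'/n}\big)^2\qquad\text{if }kk'<n.
\end{equation}
Some hypothesis is needed. If $n$ has a divisor $d$ with $n/k'\le d\le k$, the indicator of the subgroup of order $d$ shows that $\gamma=0$. Our first result passes the barrier $kk'<n$. It shows that, when $kk'/n$ is bounded, a divisor near this range is the only obstruction. Write $\exp_3x=\exp\exp\exp x$.

\begin{theorem}\label{T1}
Let $K\ge1$ and $kk'\le Kn$. Suppose that no divisor $d$ of $n$ satisfies
\[
\frac{n}{2k'}<d<2k.
\]
\begin{enumerate}
\item[(a)] Then $\gamma(n,k,k')\ge c(K)$, where $c(K)>0$ depends only on $K$.
\item[(b)] There is an absolute constant $A$ such that $\gamma(n,k,k')\ge e^{-AK}$ if, in addition, $n$ is prime and $n\ge\exp_3(AK)$.
\end{enumerate}
\end{theorem}

For prime $n$ the divisor condition just says $k,k'\le n/2$. The factor $2$ cannot be lowered, and (b) is optimal up to the value of $A$.

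\begin{example}
Let $C$ and $D$ be projections of rank $\lfloor10\sqrt n\rfloor$. Every choice of $k,k'$ allowed in (\ref{old}) gives only Weyl's bound $\lambda_1(C+D)\le2$. Theorem \ref{T1} gives $\lambda_1(C+D)\le2-c$, with $c>0$ absolute, whenever $n$ has no divisor between $\sqrt n/20$ and $20\sqrt n$.
\end{example}

The second bound uses the whole spectrum and has a sharp constant. Let $F$ be the unitary Fourier matrix and write $C=F^*\operatorname{diag}(c_y)F$. Define probabilities on $\Z_n$ by
\[
\mu(x)=\frac{e^{D_{xx}}}{\tr e^D},\qquad \nu(y)=\frac{e^{c_y}}{\tr e^C}.
\]
Their joint concentration on cosets is
\[
\eta(\mu,\nu)=\max_{H,x,y}\ \mu(x+H)\,\nu(y+H^\perp),
\]
where $H$ runs over the subgroups of $\Z_n$ and $H^\perp=\{y:hy=0\text{ for all }h\in H\}$. For prime $n$, this is the largest value taken by $\mu$ or $\nu$.

\begin{theorem}\label{T2}
There is an absolute constant $A$ such that, for all $n$ and $0<\ep\le1$, if $\eta(\mu,\nu)<1/\exp_3(A\ep^{-4})$ then
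\begin{equation}\label{trace}
\lambda_1(C+D)\le\log\frac{\tr e^C\,\tr e^D}{n}-\log\frac e2+\ep .
\end{equation}
The constant $\log(e/2)$ cannot be increased.
\end{theorem}

Both summands of $M_n$ have eigenvalues $\frac12\cos(2\pi j/n)$, $0\le j<n$. Let $\Lambda_n$ be the maximum of $\lambda_1(C+D)$ over all $C$ and $D$ with these eigenvalues, in any order. In \cite{BDHMW}, (\ref{old}) is shown to give $\Lambda_n\le1-(\pi^2/128-o(1))/n$. Theorem \ref{T2} gives the true constant.

\begin{theorem}\label{T3}
Let $d(n)$ be the largest divisor of $n$ not exceeding $\sqrt n$. If $n\to\infty$ with $d(n)/\sqrt n\to0$, then
\[
\Lambda_n=1-\frac{\pi}{2n}+o\Big(\frac1n\Big),
\]
and $M_n$ is extremal to this order. If instead $n=2m^2\to\infty$, then
\[
\Lambda_n\ge1-\frac{\kappa+o(1)}n,\qquad\kappa=\frac{\pi^2}{12}\Big(4-\frac3{\sqrt2}\Big)=1.545\ldots<\frac\pi2 .
\]
\end{theorem}

The condition $d(n)/\sqrt n\to0$ holds along the primes. By Erd\H os's multiplication table theorem (see \cite{Ford}) it also holds along a set of integers of density one. Replacing $C,D$ by $-C,-D$ in Theorems \ref{T1} and \ref{T2} gives bounds for the smallest eigenvalue.

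Section \ref{S2} reviews earlier work and states the results we quote. Section \ref{S3} contains two combinatorial lemmas used throughout. Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} proves (\ref{trace}) and deduces a sharp entropic uncertainty principle on $\Z_n$. Section \ref{S6} proves Theorem \ref{T3} and the sharpness of (\ref{trace}).

\section{Background}\label{S2}

Put $\chi(\theta)=e^{2\pi i\theta}$, so that $F_{yx}=n^{-1/2}\chi(xy/n)$. The distance from $\theta$ to $\Z$ is $\tn\theta$, and $4\tn\theta\le|\chi(\theta)-1|\le2\pi\tn\theta$. Functions on $\Z_n$ are identified with diagonal matrices. Unmarked norms are Euclidean or operator norms, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Constants implied by $O(\cdot)$ are absolute.

Let $S$ index the $k$ largest entries of $D$, let $T$ index the $k'$ largest $c_y$, and put $Q=F^*1_TF$. If $g$ is the minimum in (\ref{gap}), then
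\[
C+D\le(\lambda_1(C)+\lambda_1(D))I-g\,(2I-1_S-Q),
\]
with equality for $D=1_S$, $C=Q$. Two nonzero orthogonal projections $P,Q$ satisfy $\|P+Q\|=1+\|QP\|$. Hence
\begin{equation}\label{gamma}
\gamma(n,k,k')=1-\max_{|S|=k,\ |T|=k'}\|1_TF1_S\|.
\end{equation}
The norm on the right is unchanged if $S$ and $T$ are translated or interchanged. The estimate
\begin{equation}\label{HS}
\|1_TF1_S\|^2\le\|1_TF1_S\|_{HS}^2=|S||T|/n
\end{equation}
underlies the uncertainty principles of Donoho and Stark \cite{DS} and of Ghobber and Jaming \cite{GJ}. It already sharpens (\ref{old}) to $\gamma\ge1-\sqrt{kk'/n}$, but it is empty for $kk'\ge n$.

Beyond that point there are exact results. For prime $n$, Tao \cite{Tao} showed that $\|1_TF1_S\|<1$ if $|S|+|T|\le n$, and Meshulam \cite{Me} treated general $n$. These algebraic arguments give no bound that is uniform in $n$; the missing constant in Tao's theorem is pointed out in \cite{GJ}. On the real line, sets of finite measure are handled by Amrein and Berthier \cite{AB} and, with an exponential constant, by Nazarov \cite{N1}. Theorem \ref{T1} is a finite counterpart of their results.

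Since $e^C$ has constant diagonal, the Golden--Thompson inequality gives
\[
e^{\lambda_1(C+D)}\le\tr(e^Ce^D)=\tr e^C\,\tr e^D/n .
\]
This is the dual form of the entropic uncertainty principle of \cite{MU,DCT}; see \cite{FL}. It yields $\Lambda_n\le1-(\pi/e-o(1))/n$. On $\R$, Beckner \cite{Be} gains the further term $\log(e/2)$. On discrete groups, near-extremizers of the Hausdorff--Young inequality concentrate on cosets \cite{Fo,ET,CC}, so some gain is to be expected away from cosets. Theorem \ref{T2} identifies it as the full Euclidean one. The analogous phenomenon for entropies of sums in $\Z_p$ is established in \cite{GGK,Wa}. For the single matrix $M_n$, sharp estimates are in \cite{BZ}, and Theorem 2 of \cite{BDHMW} gives
\begin{equation}\label{osc}
\lambda_1(M_n)=1-\pi/(2n)+o(1/n).
\end{equation}
Those arguments depend on the particular ordering of the eigenvalues in (\ref{harper}).

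Besides (\ref{osc}), we use the following published results.

\emph{The Pl\"unnecke--Ruzsa inequality} \cite[Chapter 6]{TV}. If $|V-V|\le L|V|$, then $|iV-jV|\le L^{i+j}|V|$. Here $iV$ is the $i$-fold sumset.

\emph{Meshulam's inequality} \cite{Me}. Let $f\ne0$ be a function on $\Z_n$, and let $d_1<d_2$ be consecutive divisors of $n$ with $d_1\le|\supp f|\le d_2$. Then
\begin{equation}\label{mesh}
|\supp Ff|\ge\frac{n}{d_1d_2}\,(d_1+d_2-|\supp f|).
\end{equation}

\emph{Nazarov's Tur\'an lemma for large sets} (\cite{N2}; see also \cite[Theorem 10]{BSW}). There is an absolute $A_0>0$ such that, for every trigonometric polynomial $R$ with at most $k$ terms and every measurable $E\subset\R/\Z$ with $|E|\ge1/3$,
\begin{equation}\label{naz}
\int_{\R/\Z}|R|^2\le e^{A_0k(1-|E|)}\int_E|R|^2 .
\end{equation}

\emph{Segal's inequality} \cite[Section IX.3]{Bh}. For Hermitian matrices, $\|e^{X+Y}\|\le\|e^Xe^Y\|$.

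\emph{Beckner's inequality} \cite{Be}. Let $0<s\le\frac14$, $1/q=\frac12+s$ and $1/q'=\frac12-s$. The Fourier transform on $\R$ has norm $B_s=(q^{1/q}/q'^{1/q'})^{1/2}$ from $L^q$ to $L^{q'}$.

Let $G$ be a finite abelian group. By the Hausdorff--Young inequality on $G$ and Minkowski's integral inequality, the bound $B_s$ also holds for the Fourier transform $\mathcal F$ of $\R\times G$, with any Haar measures that make $\mathcal F$ unitary. H\"older's inequality then gives, for multiplication operators $\tilde a$ and $\tilde b$,
\begin{equation}\label{beck}
\|\tilde b\,\mathcal F\,\tilde a\|\le B_s\|\tilde a\|_{1/s}\|\tilde b\|_{1/s}.
\end{equation}
Differentiating in $s$ shows that $\log B_s=-s\log(e/2)-\frac12\int_0^s\log(1-4x^2)\,dx$. Therefore
\begin{equation}\label{Bs}
B_s\ge\tfrac12,\qquad s^{-1}\log B_s\le-\log(e/2)+s^2 .
\end{equation}

\section{Sets with few differences}\label{S3}

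The first lemma says that the norm of a weighted Fourier submatrix is nearly attained on a set of columns with a small difference set. The path counting in its proof is that of the Balog--Szemer\'edi--Gowers theorem (see \cite{TV}).

\begin{lemma}\label{L1}
Let $K\ge1$ and $0<\ep\le\frac12$. Let $a,b:\Z_n\to[0,1]$ vanish off $S$ and $T$ respectively, with $|S||T|\le Kn$ and $\|bFa\|\ge2\ep$. Then there is a nonempty $V\subset S$ with
\[
\|bFa1_V\|\ge\|bFa\|-\ep,\qquad|V-V|\le L|V|,\qquad L\le\exp\big((K/\ep)^{O(1)}\big).
\]
\end{lemma}

\begin{proof}
The matrix $aF^*b^2Fa$ has entries $a(x)\psi(x-x')a(x')$, where
\[
\psi(z)=\frac1n\sum_yb(y)^2\chi(-zy/n).
\]
Both $\max|\psi|$ and $\sum|\psi|^2$ are at most $|T|/n\le K/|S|$. Put $\theta=\ep^4/(2K^2)$ and $R=\{z:|\psi(z)|\ge\theta/|S|\}$. Then $R=-R$ and $|R|\le K|S|/\theta^2$. Join distinct $x,x'\in S$ by an edge if $x-x'\in R$.

Start with the partition of $S$ into one class. Whenever a class splits into nonempty parts $X,Y$ with at most $\theta|X||Y|$ edges between them, split it. Each pair is separated at most once, so in the end at most $\theta|S|^2/2$ edges join different classes. The entries of $aF^*b^2Fa$ outside the diagonal blocks therefore have squared sum at most $\theta^2+\theta K^2\le\ep^4$. Here the first term accounts for non-edges and the second for edges. So some class $V$ has $\|bFa1_V\|^2\ge\|bFa\|^2-\ep^2$, which gives the first assertion.

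Let $v=|V|$; we may assume $v\ge2$. By (\ref{HS}), $\ep^2\le v|T|/n\le Kv/|S|$, so $|R|\le\theta^{-3}v$. Since $V$ cannot be split, each of its points has at least $\theta v/2$ neighbors in $V$. Fix $x\in V$ and let $X_1$ be its set of neighbors in $V$. Form $X_{i+1}$ by adding to $X_i$ all points of $V$ with at least $\theta|X_i|/2$ neighbors in $X_i$. Counting the edges from $X_i$ to $V\setminus X_i$ gives
\[
\theta|X_i||V\setminus X_i|\le|X_i||X_{i+1}\setminus X_i|+\tfrac\theta2|X_i||V\setminus X_i|.
\]
Thus $|V\setminus X_i|\le(1-\theta/2)^iv$. For $\ell=\lceil(2/\theta)\log(4/\theta)\rceil$ we get $|V\setminus X_\ell|\le\theta v/4$, so every point of $V$ has at least $\theta v/4$ neighbors in $X_\ell$. Redefine $X_{\ell+1}=V$. For each $i\le\ell$, every point of $X_{i+1}\setminus X_i$ now has at least $\theta^2v/4$ neighbors in $X_i$.

Let $\phi_i=\sum_{j=1}^iv^{1-j}1_R^{*j}$, where $*j$ denotes a convolution power. Then $\phi_{i+1}\ge\phi_i$ and $\phi_{i+1}\ge v^{-1}\phi_i*1_R$. By induction, $\phi_i(x'-x)\ge(\theta^2/4)^{i-1}$ for $x'\in X_i$. As $x$ was arbitrary, $\phi_{\ell+1}\ge(\theta^2/4)^\ell$ on $V-V$. On the other hand $\sum_z\phi_{\ell+1}(z)\le(\ell+1)\theta^{-3(\ell+1)}v$. So we may take $L=(\ell+1)\theta^{-3(\ell+1)}(4/\theta^2)^\ell$.
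\end{proof}

The second lemma supplies many characters that are nearly constant on such a set, and many almost periods. Part (a) is a variant of the rectification argument of Green and Ruzsa \cite{GR}. Part (b) is a weak form of the almost periodicity of Croot and Sisask \cite{CS}.

\begin{lemma}\label{L2}
Let $K\ge1$, $0<\delta\le\frac12$, $V\neq\emptyset$, $|V-V|\le L|V|$ and $|V||T|\le Kn$. There is $N\le\exp((KL/\delta)^{O(1)})$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\Xi=\{\xi:\tn{\xi z/n}\le\delta\text{ for all }z\in V-V\}$ has at least $n/(N|V|)$ elements.
\item[(b)] If $g$ vanishes off $V$ and $\|g\|\le1$, there are $x_0\in V$ and $P\subset V-x_0$ such that $|P|\ge|V|/N$ and $\|1_TF(g(\cdot+t)-g)\|\le\delta$ for all $t\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (a)]
Let $E=V-V$ and $r=L^5$. Take a maximal $X\subset2E$ for which the sets $x+V$, $x\in X$, are disjoint. Then $|X|\le|3V-2V|/|V|\le r$ and $2E\subset X+E$. Hence $jE\subset(j-1)X+E$, and $|jE|\le j^r|E|$ for all $j\ge1$.

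Choose an integer $J\le(L/\delta)^{O(1)}$ with $(1+\delta)^J>(J+1)^r$ and $4^{J-1}\ge2J^{2r}$. For some $j\le J$ the set $Y=jE$ has $|Y+E|\le(1+\delta)|Y|$. Since $0\in E$, the sets $Y+z$ and $Y$ differ in at most $2\delta|Y|$ points for each $z\in E$. So $\psi(\xi)=|Y|^{-1}\sum_{x\in Y}\chi(\xi x/n)$ satisfies $|1-\chi(\xi z/n)|\,|\psi(\xi)|\le2\delta$. It follows that $|\psi|<\frac12$ off $\Xi$. By Parseval and Cauchy--Schwarz,
\[
\frac{n}{J^{2r}|E|}\le\frac n{|JY|}\le\sum_\xi|\psi(\xi)|^{2J}\le|\Xi|+4^{1-J}\frac n{|Y|}\le|\Xi|+\frac{n}{2J^{2r}|E|}.
\]
Thus $|\Xi|\ge n/(2J^{2r}L|V|)$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\rho=\delta/4$. By (\ref{HS}), the contraction $1_TF1_{V-V}$ has at most $KL/\rho^2$ singular values above $\rho$. The image of the unit ball is therefore covered by at most $(3/\rho)^{2KL/\rho^2}$ balls of radius $2\rho$. It contains $1_TFg(\cdot+x)$ for every $x\in V$. Let $V'$ consist of the $x$ whose vectors fall in the most popular ball. Pick $x_0\in V'$ and set $P=V'-x_0$. Translating $g$ multiplies $Fg$ by a function of modulus one, so $P$ has the stated property.
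\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{General order}
We show that an approximately concentrated vector can be replaced by an exactly concentrated one. Meshulam's inequality then applies.

\begin{proposition}\label{P1}
For $K\ge1$ and $\ep>0$ there is $c>0$ with the following property. If $|S||T|\le Kn$ and $\|1_TF1_S\|\ge1-c$, then some $f\ne0$ on $\Z_n$ has
\[
|\supp f|\le(1+\ep)|S|,\qquad|\supp Ff|\le(1+\ep)|T|.
\]
\end{proposition}

Call a sequence of triples $(n,S,T)$ \emph{concentrating} if $|S||T|/n$ is bounded and $\|1_TF1_S\|\to1$. We suppress the index. Limits, and the words ``bounded'' and ``eventually'', refer to this sequence. Step 3 of the next proof adapts the translation argument of Amrein and Berthier \cite{AB}.

\begin{lemma}\label{L3}
Let $(n,S,T)$ be concentrating and $\ep>0$. Along a subsequence there are subgroups $H$, and unions $S'$ of boundedly many cosets of $H$, such that $|S'|\le(1+\ep)|S|$ and $(n,S',T)$ is concentrating.
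\end{lemma}

\begin{proof}
Put $Q=F^*1_TF$ and $\omega(E)=|E||T|/n=\|Q1_E\|_{HS}^2$.

\emph{Step 1: a minimal sequence.} Consider all concentrating sequences obtained by passing to a subsequence and shrinking $S$, for which $\omega(S)$ converges. Let $\omega_0\ge1$ be the infimum of the limits. It is attained, by a diagonal argument, so we may assume $\omega(S)\to\omega_0$. For each $\alpha>0$ there is then $\beta(\alpha)\in(0,\frac12]$ such that, eventually,
\begin{equation}\label{min1}
V\subset S,\quad\|Q1_V\|\ge1-\beta(\alpha)\quad\Longrightarrow\quad\omega(S\setminus V)\le\alpha .
\end{equation}
Otherwise another diagonal argument would produce a limit at most $\omega_0-\alpha$.

Choose unit vectors $f$ with $Qf=f$ and $\|f1_{S^c}\|\to0$. For every set $E$ we have $\|f1_E\|^2\le\omega(E)$. Also $\|Q1_{S\setminus E}\|\ge\|f1_{S\setminus E}\|\ge1-o(1)-\|f1_E\|$. So (\ref{min1}) shows that, eventually,
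\begin{equation}\label{min2}
E\subset S,\quad\omega(E)>\alpha\quad\Longrightarrow\quad\|f1_E\|\ge\beta(\alpha)/2 .
\end{equation}
Both statements survive passage to subsequences.

\emph{Step 2: almost periods of $S$.} We claim that for each $\tau>0$ the set
\[
P_\tau=\{t:\omega((S+t)\setminus S)\le\tau\}
\]
has $\liminf\omega(P_\tau)>0$. Let $\beta=\beta(\tau)$. By Lemma \ref{L1} and (\ref{min1}), eventually there is $V\subset S$ with $|V-V|/|V|$ bounded and $\omega(S\setminus V)\le(\beta/20)^2$. Then $g=f1_V$ eventually has $\|f-g\|\le\beta/16$. Lemma \ref{L2}b gives a set $P$, with $\omega(P)$ bounded below, such that $\|Q(g(\cdot+t)-g)\|\le\beta/8$ for $t\in P$. Since $Q$ fixes $f$ and commutes with translations, $\|f(\cdot+t)-f\|\le\beta/4$. For $E=\{x\in S:x+t\notin S\}$ this gives $\|f1_E\|\le\beta/4+o(1)$. By (\ref{min2}), $\omega(E)\le\tau$. So $P\subset P_\tau$ eventually.

\emph{Step 3: enlarging $S$.} Consider all choices of a subsequence, sets $\Omega\supset S$ with $\lim\omega(\Omega)<(1+\ep)\omega_0$, and an integer $r$ such that the $r$ largest singular values of $Q1_\Omega$ tend to $1$. The choice $\Omega=S$, $r=1$ is allowed, and always $r\le(1+\ep)\omega_0$. Fix a choice with $r$ maximal. Take $\tau>0$ with $\lim\omega(\Omega)+2\tau<(1+\ep)\omega_0$, and set
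\[
\phi(h)=\omega((S+h)\setminus\Omega).
\]
We claim that there are no elements $h$, along any subsequence, for which $\phi(h)$ has a limit in $(0,2\tau]$.

Suppose there were. We have orthonormal vectors $e_1,\dots,e_r$ supported on $\Omega$ with $\|(I-Q)e_i\|\to0$. The vector $f'=(f1_S)(\cdot-h)$ also has $\|(I-Q)f'\|\to0$. By (\ref{min2}), its part outside $\Omega$ has norm bounded below, and hence so has its distance from the span of the $e_i$. Gram--Schmidt gives a further unit vector $e_{r+1}$, supported on $\Omega\cup(S+h)$, with $\|(I-Q)e_{r+1}\|\to0$. The sets $\Omega\cup(S+h)$ then contradict the maximality of $r$.

\emph{Step 4: the subgroup.} Let $H$ be generated by $P_\tau$. By Step 2, $\omega(H)$ is bounded below. Each element of $H$ is a sum of elements of $P_\tau$. Moreover $\phi(0)=0$, and $\phi(h+t)\le\phi(h)+\tau$ for $t\in P_\tau$. So if $\max_H\phi>\alpha$ with $0<\alpha\le\tau$, then $\phi$ takes a value in $(\alpha,2\tau]$. By Step 3 we conclude that $\max_H\phi\to0$. Averaging $\phi$ over $H$ gives
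\[
\sum_{Z}\omega(S\cap Z)\,\frac{|Z\setminus\Omega|}{|H|}\to0,
\]
where $Z$ runs over the cosets of $H$. Choose $0<\theta<1$ with $\lim\omega(\Omega)<(1-\theta)(1+\ep)\omega_0$. Let $S'$ be the union of the cosets with $|Z\setminus\Omega|\le\theta|H|$. Then $\omega(S\setminus S')\to0$, so $\|Q1_{S'}\|\ge\|f1_{S'}\|\to1$. Eventually $|S'|\le|\Omega|/(1-\theta)\le(1+\ep)|S|$. Finally, the number of cosets in $S'$ is $\omega(S')/\omega(H)$, which is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
If the proposition fails, there is a concentrating sequence of counterexamples. Apply Lemma \ref{L3}, and then apply it again with the roles of the two sets interchanged. We obtain a concentrating sequence $(n,S',T')$ with $|S'|\le(1+\ep)|S|$ and $|T'|\le(1+\ep)|T|$. Here $S'$ and $T'$ are unions of boundedly many cosets of subgroups $H$ and $H'$. In particular $|H||H'|/n$ is bounded above and below. It is enough to show that $\|1_{T'}F1_{S'}\|$ takes finitely many values. For then it eventually equals $1$, and a vector attaining the norm gives a contradiction.

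Let $J$ be the index of $H\cap H'^\perp$ in $H$. The columns of $\sqrt n\,1_{H'}F1_H$ are $J$ distinct characters of $H'$, each repeated $|H|/J$ times. So each block of $F$ indexed by a coset of $H'$ and a coset of $H$ has squared norm $|H||H'|/(Jn)$. The matrix $1_{T'}F1_{S'}$ consists of boundedly many such blocks, so $J$ is bounded. Replacing $H$ by $H\cap H'^\perp$, we may assume $H\subset H'^\perp$. Then $M=n/(|H||H'|)$ is a bounded integer.

Because $T'$ is invariant under $H'$, the circulant $F^*1_{T'}F$ is block diagonal with respect to the cosets of $H'^\perp$. So the norm is unchanged if $S'$ is cut down to a suitable coset of $H'^\perp$. In the same way, cut $T'$ down to a coset of $H^\perp$. After translation, $S'\subset H'^\perp$ and $T'\subset H^\perp$, and they are still unions of cosets of $H$ and $H'$. Their elements have the form $x=|H'|i$ and $y=|H|j$, with $\chi(xy/n)=\chi(ij/M)$. The cosets correspond to the residues of $i$ and $j$ modulo $M$. Thus $1_{T'}F1_{S'}$ is the tensor product of a submatrix of the $M\times M$ Fourier matrix with a constant matrix of norm one. There are finitely many such submatrices.
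\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}a]
Take $c(K)$ from Proposition \ref{P1} with $\ep=1/(7K)$, and suppose $\gamma(n,k,k')<c(K)$. By (\ref{gamma}) there is $f\ne0$ with
\[
|\supp f|/k+|\supp Ff|/k'\le2+2\ep .
\]
By (\ref{mesh}), the point $(|\supp f|,|\supp Ff|)$ lies on or above the segment joining $(d_1,n/d_1)$ to $(d_2,n/d_2)$. So for $d=d_1$ or $d=d_2$,
\[
\frac dk+\frac n{dk'}\le2+\frac2{7K}<3 .
\]
The two terms on the left have product at least $1/K$, so each exceeds $1/(3K)$. Hence each is less than $2$. This says $n/(2k')<d<2k$, contrary to hypothesis.
\end{proof}

\subsection{Prime order}

\begin{proof}[Proof of Theorem \ref{T1}b]
Let $|S|=k$ and $|T|=k'$. By symmetry assume $k\le k'\le n/2$, so that $k\le\sqrt{Kn}$. We may also assume $\|1_TF1_S\|\ge\frac12$. Put $\rho=e^{-A_0K/2}$. Lemma \ref{L1} with $\ep=\rho^2/16$ gives a set $V\subset S$. Lemma \ref{L2}a with $\delta=\rho/(2\pi)$ gives $|\Xi|\ge\sqrt{n/K}/N$, where $N\le\exp_3(O(K))$. If $A$ is large enough, $\Xi$ contains some $\xi\ne0$.

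Pick $x_0\in V$. Apply $x\mapsto\xi(x-x_0)$ to $V$ and $y\mapsto\xi^{-1}y$ to $T$. This does not change $\|1_TF1_V\|$, and $V$ is now represented by integers in $[-\delta n,\delta n]$.

For a unit vector $f$ on $V$, let $R(\theta)=\sum_xf(x)\chi(x\theta)$ and $f_\alpha(x)=\chi(\alpha x/n)f(x)$. Then $R((y+\alpha)/n)=\sqrt n\,Ff_\alpha(y)$, and $\|f_\alpha-f\|\le\pi\delta=\rho/2$ for $|\alpha|\le\frac12$. Let $E$ be the union of the arcs of length $1/n$ centered at $y/n$, $y\notin T$. It has $|E|\ge\frac12$ and $k(1-|E|)\le K$. By (\ref{naz}),
\[
\rho^2\le\int_E|R|^2=\int_{-1/2}^{1/2}\|1_{T^c}Ff_\alpha\|^2\,d\alpha\le\big(\|1_{T^c}Ff\|+\rho/2\big)^2 .
\]
So $\|1_TF1_V\|\le(1-\rho^2/4)^{1/2}\le1-\rho^2/8$. For the original sets this gives $\|1_TF1_S\|\le1-\rho^2/16$. By (\ref{gamma}), $\gamma(n,k,k')\ge e^{-A_0K}/16$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The factor $2$ is optimal. For an odd prime $n$ and $k=k'=(n+1)/2$, the ranges of $1_S$ and $Q$ intersect, so $\gamma=0$. Yet for fixed $\theta<2$ and large $n$, no divisor lies between $n/(\theta k')$ and $\theta k$.
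\item The exponential in (b) is needed. Let $\ell=\lceil2n/k'\rceil$ and $j=\lfloor k/\ell\rfloor\ge kk'/(3n)-1$, and suppose $j\ge1$. Let $u$ be the uniform distribution on $\{0,\dots,\ell-1\}$ and $f=u^{*j}$. Then $|\supp f|\le k$, so $\|f\|^2\ge1/k$. Off the set $T$ of the $k'$ residues nearest $0$ we have $\sqrt n\,|Fu|\le n/(\ell k')\le\frac12$. Hence $\|1_{T^c}Ff\|^2\le4^{1-j}/\ell$, and $\gamma(n,k,k')\le(j+1)4^{1-j}$.
\item The proof of (a) uses compactness and gives no value for $c(K)$. We do not know whether $c(K)=e^{-AK}$ works for all $n$.
\end{enumerate}
\end{remarks}

\section{The real line as a limit}\label{S5}

To prove (\ref{trace}) we carry (\ref{beck}) over to $\Z_n$. Throughout, $0<s\le\frac14$, and norms $\|\cdot\|_{1/s}$ on $\Z_n$ use counting measure. The next lemma places a piece of $F$ inside the Fourier transform of a group $\R\times G$. These groups appear in a similar role in the Heisenberg modules of Connes and Rieffel \cite{Ri}. Christ \cite{Ch} also combines additive structure with lifting to a hybrid group in studying the Hausdorff--Young inequality.

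\begin{lemma}\label{L4}
Let $a,b:\Z_n\to[0,1]$ vanish off $V$ and $W$ respectively. Suppose $\xi,t\in\Z_n$ satisfy
\[
0<\tn{\xi t/n}\le\delta,\qquad\tn{\xi x/n}\le\delta\ \ (x\in V),\qquad\tn{ty/n}\le\delta\ \ (y\in W).
\]
Then $\|bFa\|\le B_sn^{-s}\|a\|_{1/s}\|b\|_{1/s}+8\delta$.
\end{lemma}

\begin{proof}
Represent $\xi,t$ by integers. Changing the sign of $t$ if necessary, write $\xi t=m+hn$ with integers $h$ and $1\le m\le\delta n$. For $\mathbf x=(x,i)$ and $\mathbf y=(y,j)$ in $\Z^2$ put
\[
u(\mathbf x)=\xi x-ni,\qquad w(\mathbf y)=ty-nj,\qquad \Theta=\begin{pmatrix}-h&\xi\\t&-n\end{pmatrix}.
\]
Direct calculation gives $\det\Theta=-m$ and
\begin{equation}\label{lift}
\frac{xy}n=\frac{u(\mathbf x)w(\mathbf y)}{mn}+\frac{\mathbf x\Theta\mathbf y^{\top}}m,\qquad m\Theta^{-1}=\begin{pmatrix}n&\xi\\t&h\end{pmatrix}.
\end{equation}
The rows and the columns of $m\Theta^{-1}$ span the left and right kernels of the pairing $\chi(\mathbf x\Theta\mathbf y^\top/m)$. Let $G$ and $G'$ be the quotients of $\Z^2$ by these kernels. They are dual groups of order $m$. Pair $\R\times G$ with $\R\times G'$ by
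\[
\chi\big(uw/(mn)+\mathbf x\Theta\mathbf y^\top/m\big).
\]
Give each the product of Lebesgue and counting measure, multiplied by $(m\sqrt n)^{-1}$. The resulting Fourier transform $\mathcal F$ is unitary.

For each $x\in V$ fix a lift $\mathbf x$ with $|u(\mathbf x)|\le\delta n$. Define the cell
\[
I_x=\big(u(\mathbf x)+[-\tfrac m2,\tfrac m2)\big)\times\{\mathbf x\}\subset\R\times G .
\]
It has measure $n^{-1/2}$. These cells are disjoint. Indeed, if $\mathbf x-\mathbf x'=r(n,\xi)+r'(t,h)$, then $u(\mathbf x)-u(\mathbf x')=r'm$. The intervals meet only if $r'=0$, and then $x=x'$ in $\Z_n$. Define disjoint cells $I'_y\subset\R\times G'$ for $y\in W$ in the same way, using $w(n,t)=0$ and $w(\xi,h)=m$.

Let $U$ and $U'$ be the isometries sending the standard basis vectors to $n^{1/4}1_{I_x}$ and $n^{1/4}1_{I'_y}$. By (\ref{lift}), the $(y,x)$ entry of $U'^*\mathcal FU$ is
\[
F_{yx}\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}\chi\Big(\frac{\alpha w(\mathbf y)}n\Big)\chi\Big(\frac{\alpha'u(\mathbf x)}n\Big)\chi\Big(\frac{\alpha\alpha'm}n\Big)\,d\alpha\,d\alpha'.
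\]
For fixed $\alpha,\alpha'$, the first two factors multiply $1_WF1_V$ by diagonal unitaries within $\pi\delta$ of the identity. The third is a scalar within $\pi\delta/2$ of $1$. Hence $\|U'^*\mathcal FU-1_WF1_V\|\le8\delta$.

Let $\tilde a=\sum a(x)1_{I_x}$ and $\tilde b=\sum b(y)1_{I'_y}$. Then $Ua=\tilde aU$ and $U'b=\tilde bU'$, so $\|bFa\|\le\|\tilde b\mathcal F\tilde a\|+8\delta$. Since $\|\tilde a\|_{1/s}=n^{-s/2}\|a\|_{1/s}$, and likewise for $b$, the lemma follows from (\ref{beck}).
\end{proof}

Either Section \ref{S3} produces a pair $\xi,t$ as in Lemma \ref{L4}, or it produces a subgroup.

\begin{proposition}\label{P2}
Let $K\ge1$ and $0<\ep\le\frac12$. There is $N\le\exp\exp((K/\ep)^{O(1)})$ with the following property. If $a,b:\Z_n\to[0,1]$ vanish off $S$ and $T$, and $|S||T|\le Kn$, then at least one of these holds:
\begin{enumerate}
\item[(i)] $|S\cap(x+H)|\,|T\cap(y+H^\perp)|\ge n/N$ for some subgroup $H$ and some $x,y$;
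\item[(ii)] $\|bFa\|\le B_sn^{-s}\|a\|_{1/s}\|b\|_{1/s}+\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\|bFa\|>\ep$, since otherwise (ii) holds. Lemma \ref{L1} gives $V\subset S$ with $|V-V|\le\exp((K/\ep)^{O(1)})|V|$ and
\[
\sigma:=\|bFa1_V\|\ge\|bFa\|-\ep/2\ge\ep/2 .
\]
There is $g$ supported on $V$, with $\|g\|\le1$, such that $bFg=\sigma v$ for a unit vector $v$. Put $\delta=\ep/20$. Take $\Xi$ from Lemma \ref{L2}a with parameter $\delta$, and $x_0,P$ from Lemma \ref{L2}b with parameter $\ep\delta^2/2$. For some $N_1\le\exp\exp((K/\ep)^{O(1)})$ we have $|\Xi|\ge n/(N_1|V|)$ and $|P|\ge|V|/N_1$. Since $b\le1_T$,
\begin{equation}\label{per}
\Big(\sum_y|\chi(ty/n)-1|^2|v(y)|^2\Big)^{1/2}\le\delta^2\qquad(t\in P).
\end{equation}
Since $P\subset V-V$, we also have $\tn{\xi t/n}\le\delta$ for all $\xi\in\Xi$ and $t\in P$.

Suppose that $\xi t\ne0$ in $\Z_n$ for one such pair. Let $W=\{y\in T:\tn{ty/n}\le\delta\}$. By (\ref{per}), $\|v1_{W^c}\|\le\delta/4$. So $\|1_WbFa1_V\|\ge\sigma-\delta/4$, as we may take $g$ to be $a$ times a unit vector on $V$. Translate $a1_V$ by $-x_0$, which changes no norms, and apply Lemma \ref{L4}. As $\delta/4+8\delta\le\ep/2$, we get (ii).

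Otherwise $P$ lies in the subgroup $H=\{h:\xi h=0\text{ for all }\xi\in\Xi\}$. Then $|S\cap(x_0+H)|\ge|V|/N_1$ and $|H|\le n/|\Xi|\le N_1|V|$. Let $Z$ run over the cosets of $H^\perp$. By (\ref{per}),
\[
\max_Z\|v1_Z\|^2\ge\sum_Z\|v1_Z\|^4=\frac1{|H|}\sum_{t\in H}\Big|\sum_y|v(y)|^2\chi(ty/n)\Big|^2\ge\frac{|P|}{4|H|}\ge\frac1{4N_1^2}.
\]
Now $v$ vanishes off $T$ and $|v|^2\le|V|/(\sigma^2n)$. So some $Z$ has $|T\cap Z|\ge\sigma^2n/(4N_1^2|V|)$. This gives (i) with $N=16N_1^3/\ep^2$.
\end{proof}

It remains to reduce general weights to a bounded range of scales.

\begin{proof}[Proof of (\ref{trace})]
Let $s=\ep/4$, $a=\mu^s$ and $b=(n\nu)^s$. Then $n^{-s}\|a\|_{1/s}\|b\|_{1/s}=1$. Segal's inequality for $sC$ and $sD$ gives
\[
\lambda_1(C+D)\le\log\frac{\tr e^C\,\tr e^D}n+\frac1s\log\|bFa\| .
\]
We show that
\begin{equation}\label{goal}
\|bFa\|\le B_s+s^2 .
\end{equation}
By (\ref{Bs}), this bounds $s^{-1}\log\|bFa\|$ by $-\log(e/2)+s^2+2s$, which proves (\ref{trace}).

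For integers $i,j$ let
\[
S_i=\{x:e^{-i-1}<\mu(x)\le e^{-i}\},\qquad T_j=\{y:e^{j-1}<n\nu(y)\le e^j\}.
\]
Then $|S_i|\le e^{i+1}$ and $|T_j|\le ne^{1-j}$. By (\ref{HS}), and because $s\le\frac14$,
\[
\|1_{T_j}bFa1_{S_i}\|\le e^{s(j-i)}\min\{1,e^{1+(i-j)/2}\}\le e^{1-s|i-j|}.
\]
The terms of $Y_d=\sum_i1_{T_{i+d}}bFa1_{S_i}$ occupy disjoint rows and columns, so $\|Y_d\|\le e^{1-s|d|}$. Also $bFa=\sum_dY_d$.

Let $M=\lceil4e/s^4\rceil$. For an interval $I$ of $M$ integers put $S_I=\bigcup_{i\in I}S_i$ and $T_I=\bigcup_{j\in I}T_j$. There are $M$ ways to partition $\Z$ into such intervals. Each gives a block diagonal matrix $\sum_I1_{T_I}bFa1_{S_I}$, and the average of these matrices is $\sum_d(1-|d|/M)_+Y_d$. Its distance from $bFa$ is at most
\[
\frac{2e}M\sum_{d\ge1}de^{-sd}\le\frac{2e}{Ms^2}\le\frac{s^2}2 .
\]
So (\ref{goal}) follows if $\|1_{T_I}bFa1_{S_I}\|\le B_s+s^2/2$ for every $I$.

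Let $i_0$ be the least element of $I$. The functions $e^{si_0}a1_{S_I}$ and $e^{-s(i_0+M)}b1_{T_I}$ take values in $[0,1]$, and $|S_I||T_I|\le e^{M+1}n$. Apply Proposition \ref{P2} to them, with $K=e^{M+1}$ and with $s^2e^{-sM}/2$ in place of $\ep$. Then $N\le\exp_3(O(M))$. Alternative (ii), multiplied by $e^{sM}$, gives the bound we need. For $x\in S_I$ and $y\in T_I$ we have $\mu(x)\nu(y)\ge e^{-M-1}/n$. So alternative (i) would give $\eta(\mu,\nu)\ge e^{-M-1}/N$. Since $M=O(\ep^{-4})$, this is excluded when $A$ is large enough.
\end{proof}

Write $\operatorname{Ent}(\mu)=-\sum\mu\log\mu$. The bound of \cite{MU,DCT} is $\operatorname{Ent}(|f|^2)+\operatorname{Ent}(|Ff|^2)\ge\log n$. Away from cosets it improves by Beckner's constant.

\begin{corollary}
Let $0<\ep\le1$. If $f$ is a unit vector with $\eta(|f|^2,|Ff|^2)<1/\exp_3(A\ep^{-4})$, then
\[
\operatorname{Ent}(|f|^2)+\operatorname{Ent}(|Ff|^2)\ge\log n+\log(e/2)-\ep .
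\]
\end{corollary}

\begin{proof}
Take strictly positive probabilities $\mu,\nu$ close to $|f|^2,|Ff|^2$. Apply Theorem \ref{T2} to $D=\log\mu$ and $C=F^*(\log\nu)F$, for which both traces are $1$. Use $\lambda_1(C+D)\ge\langle(C+D)f,f\rangle$ and pass to the limit.
\end{proof}

\section{Rearrangements of Harper's matrix}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $C$ and $D$ each have the eigenvalues $\frac12\cos(2\pi j/n)=\frac12-\sin^2(\pi j/n)$, and let $\beta=2n/\pi$. By dominated convergence,
\begin{equation}\label{Z}
\tr e^{\beta C}=\tr e^{\beta D}\sim e^{\beta/2}\sqrt n\int_\R e^{-2\pi x^2}dx=e^{\beta/2}\sqrt{n/2}.
\end{equation}
So the probabilities $\mu,\nu$ attached to $\beta D,\beta C$ are $O(n^{-1/2})$ at every point. For any subgroup $H$, one of $H$ and $H^\perp$ has at most $d(n)$ elements. Thus $\eta(\mu,\nu)=O(d(n)/\sqrt n)$. If this tends to $0$, then (\ref{trace}) gives, uniformly over all orderings,
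\[
\beta\lambda_1(C+D)\le\beta-\log2-\log(e/2)+o(1)=\beta-1+o(1).
\]
Hence $\Lambda_n\le1-\pi/(2n)+o(1/n)$. By (\ref{osc}), $M_n$ attains this bound.

Now let $n=2m^2$, and let $H$ be the subgroup of order $m$. Then $H^\perp=H\cup(m+H)$. The unit vectors $e_0=m^{-1/2}1_H$ and $e_1=m^{-1/2}1_{m+H}$ satisfy
\[
Fe_0=(e_0+e_1)/\sqrt2,\qquad Fe_1=(e_0-e_1)/\sqrt2 .
\]
So $f=\cos(\pi/8)e_0+\sin(\pi/8)e_1$ is fixed by $F$. Put the $m$ largest entries of $D$ on $H$ and the next $m$ on $m+H$, and let $C=F^*DF$. For $i\le2m$, the $i$th largest entry is $\frac12-\pi^2i^2/(4n^2)+O(n^{-3/2})$. The averages of $\frac12-D_{xx}$ over $H$ and over $m+H$ are therefore asymptotic to $\pi^2/(24n)$ and $7\pi^2/(24n)$. It follows that
\[
1-\langle(C+D)f,f\rangle\sim\frac{\pi^2}{12n}\Big(\cos^2\frac\pi8+7\sin^2\frac\pi8\Big)=\frac\kappa n. \qedhere
\]
\end{proof}

Finally, suppose (\ref{trace}) held with a constant larger than $\log(e/2)$. The first half of this proof, applied to $M_n$ along the primes, would then contradict (\ref{osc}). This completes the proof of Theorem \ref{T2}.

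\begin{thebibliography}{99}
\bibitem{AB} W. O. Amrein and A. M. Berthier, On support properties of $L^p$-functions and their Fourier transforms, \emph{J. Funct. Anal.} 24 (1977), 258--267.
\bibitem{Be} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975), 159--182.
\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BZ} F. Boca and A. Zaharescu, Norm estimates of almost Mathieu operators, \emph{J. Funct. Anal.} 220 (2005), 76--96.
\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss, Spectra of stationary processes on $\Z$, arXiv:1701.03407.
\bibitem{BDHMW} D. Bump, P. Diaconis, A. Hicks, L. Miclo and H. Widom, Useful bounds on the extreme eigenvalues and vectors of matrices for Harper's operators, arXiv:1508.05986.
\bibitem{CC} M. Charalambides and M. Christ, Near-extremizers of Young's inequality for discrete groups, arXiv:1112.3716.
\bibitem{Ch} M. Christ, A sharpened Hausdorff--Young inequality, arXiv:1406.1210.
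\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, \emph{Geom. Funct. Anal.} 20 (2010), 1367--1396.
\bibitem{DCT} A. Dembo, T. Cover and J. Thomas, Information theoretic inequalities, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1501--1518.
\bibitem{DS} D. Donoho and P. Stark, Uncertainty principles and signal recovery, \emph{SIAM J. Appl. Math.} 49 (1989), 906--931.
\bibitem{ET} T. Eisner and T. Tao, Large values of the Gowers--Host--Kra seminorms, \emph{J. Anal. Math.} 117 (2012), 133--186.
\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.
\bibitem{Fo} J. Fournier, Sharpness in Young's inequality for convolution, \emph{Pacific J. Math.} 72 (1977), 383--397.
\bibitem{FL} R. Frank and E. Lieb, Entropy and the uncertainty principle, \emph{Ann. Henri Poincar\'e} 13 (2012), 1711--1717.
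\bibitem{GGK} L. Gavalakis, M. Goh and I. Kontoyiannis, Entropy lower bounds and sum-product phenomena, arXiv:2604.20233.
\bibitem{GJ} S. Ghobber and P. Jaming, On uncertainty principles in the finite dimensional setting, arXiv:0903.2923.
\bibitem{GR} B. Green and I. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006), 43--52.
\bibitem{MU} H. Maassen and J. Uffink, Generalized entropic uncertainty relations, \emph{Phys. Rev. Lett.} 60 (1988), 1103--1106.
\bibitem{Me} R. Meshulam, An uncertainty inequality for finite abelian groups, \emph{European J. Combin.} 27 (2006), 63--67.
\bibitem{N1} F. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{Algebra i Analiz} 5 (1993), no.~4, 3--66.
\bibitem{N2} F. Nazarov, Complete version of Tur\'an's lemma for trigonometric polynomials on the unit circumference, in \emph{Complex Analysis, Operators, and Related Topics}, Oper. Theory Adv. Appl. 113, Birkh\"auser, 2000, 239--246.
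\bibitem{Ri} M. Rieffel, Projective modules over higher-dimensional non-commutative tori, \emph{Canad. J. Math.} 40 (1988), 257--338.
\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, \emph{Math. Res. Lett.} 12 (2005), 121--127.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{Wa} H. Wang, Sharp high-entropy bounds for sums of independent discrete random variables, arXiv:2609.21459.
\end{thebibliography}

\end{document}
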